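# Straightening as an isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a deformation retract of the universe of coCartesian fibrations on which directed univalence holds as an isomorphism of simplicial sets. We strengthen the straightening/unstraightening correspondence in the same way, and determine exactly the cardinals for which each of these statements can hold.

## Introduction

Directed univalence is the principle that an arrow in the $\infty$-category of $\infty$-categories is a functor. Cisinski and Nguyen make it precise using the simplicial set $\mathcal Q_\kappa$ whose $n$-simplices are the $\kappa$-small coCartesian fibrations over $\Delta^n$. If $E\to\mathcal Q_\kappa$ is the tautological fibration, coCartesian transport defines a comparison map
$$\operatorname{Fun}(\Delta^1,\mathcal Q_\kappa)\longrightarrow\underline{\operatorname{Hom}}(E^0,E^1)$$
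to the classifier of maps of coCartesian fibrations. For $\kappa$ inaccessible, they prove that it is an equivalence of $\infty$-categories, and they derive Lurie's straightening/unstraightening correspondence [CN, Theorems 7.6 and 8.13].

Straightening is now known for every uncountable cardinal [Ker] and internally to any $\infty$-topos [Mar]. Gratzer, Weinberger and Buchholtz prove it, together with directed univalence, in simplicial type theory [GWB], and Sattler and Wärn give a model-independent construction [SW]. Cavallo, Riehl and Sattler prove directed univalence for left fibrations over any $\infty$-topos, for chains of arrows of any length [CRS]. The conclusion of each of these theorems is an equivalence. However, both sides of the comparison map are simplicial sets with strict universal properties, and one may ask for an isomorphism. In a directed type theory, this would mean that the translations between arrows and functors are inverse to each other on the nose.

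In this article we show that this can be achieved. We call a coCartesian fibration *saturated* if each of its simplices has as many homotopic copies as its size allows (Definition 2.2). The saturated fibrations with fibres of cardinalities in a suitable set $\Lambda$ form a strong deformation retract $\mathcal Q^\Lambda$ of $\mathcal Q_\kappa$ (Theorem 3.4). For $\kappa$ inaccessible, and for many other cardinals, we can choose $\Lambda$ and the transport so that the comparison map is an **isomorphism of simplicial sets** (Theorem 5.5):
$$\operatorname{Fun}(\Delta^1,\mathcal Q^\Lambda)\cong\underline{\operatorname{Hom}}(E^0,E^1).\tag{1}$$
For any successor cardinal $\kappa$, the whole straightening correspondence becomes an isomorphism, natural in the simplicial set $A$ (Theorem 6.1):
$$\operatorname{Fun}(A,\mathcal Q^\Lambda)\cong\mathfrak N\,\mathcal C(A).\tag{2}$$
Here $\mathfrak N$ is the homotopy coherent nerve and $\mathcal C(A)$ is the simplicial category of saturated coCartesian fibrations over $A$. For $A=\Delta^0$, this says that the tautological construction and Lurie's construction of the $\infty$-category of $\infty$-categories, applied to saturated objects, give isomorphic simplicial sets. It follows that every directed univalent fibration is equivalent to one satisfying (1) and (2) (Corollary 6.2).

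We also determine the limits of such statements. No fibration which classifies all small coCartesian fibrations up to isomorphism satisfies (1), so some restriction of $\mathcal Q_\kappa$ is necessary (Proposition 7.1). Moreover, consider the following conditions on an uncountable cardinal $\kappa$.

- **(I)** There is an infinite $\theta<\kappa$ such that the cardinals $\lambda<\kappa$ with $\lambda^\theta=2^\lambda$ are unbounded below $\kappa$.
- **(II)** There is an infinite $\theta<\kappa$ such that $2^\lambda\le 2^\theta$ for all $\lambda<\kappa$.

Among all coCartesian fibrations whose fibres are $\kappa$-small and represent every $\kappa$-small $\infty$-category, there is one satisfying (1) if and only if (I) holds, and one satisfying (2) if and only if (II) holds (Theorem 7.3). For $\kappa=\aleph_\omega$, both questions are independent of ZFC.

We use basic properties of coCartesian fibrations from [HTT] and the equivalence extension theorem of [CN]. Sections 3 and 4 adapt known methods. The universe follows Hofmann–Streicher and Voevodsky [HS, KL], and our cleavages are a form of the comprehension construction of Riehl and Verity [RV]. The reduction to the base $\Delta^1$ parallels [Ker, §5.6.9], and that case is treated with Lurie's relative nerve, much as in [WL, CRS]. The induction in Proposition 5.3 is modelled on the uniqueness of minimal fibrations [BGM]. To our knowledge, the isomorphisms (1) and (2) and the criteria (I) and (II) are new. The isomorphisms depend on the axiom of choice.

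## 1. Reminder on coCartesian fibrations

**1.1.** We work in ZFC, and $\infty$-categories are quasi-categories. We write $|X|$ for the cardinality of the set of all simplices of $X$, which is zero or infinite. Fix an uncountable cardinal $\kappa$. A simplicial set $X$ is *$\kappa$-small* if $|X|<\kappa$. An $\infty$-category is *essentially $\kappa$-small* if it is equivalent to a $\kappa$-small one. A map $X\to A$ is *$\kappa$-small* if its pullback to each simplex of $A$ is a $\kappa$-small simplicial set. We write $X_K$ for its restriction to $K\subset A$, and identify posets with their nerves.

**1.2.** The total space of a coCartesian fibration $X\to A$ is always marked by its coCartesian edges. In a product $K\times X$, all edges of $K$ are marked. We use the following facts from [HTT, §§3.1 and 3.3.1].

CoCartesian fibrations are fibrations of the Joyal model structure, and have the right lifting property against marked left anodyne maps. The latter include $\{0\}\to(\Delta^k)^\sharp$ and are stable under pushout-products with monomorphisms.

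The coCartesian fibrations over $A$ are the fibrant objects of a simplicial model structure on marked simplicial sets over $A^\sharp$, in which every monomorphism is a cofibration. The $k$-simplices of the mapping complex $\operatorname{Map}_A(Z,X)$ are the marked maps $\Delta^k\times Z\to X$ over $A$. A marked map between coCartesian fibrations is a weak equivalence if and only if it is an equivalence on each fibre. We then call it an *equivalence*.

**Theorem 1.3.** *Let $K\subset L$ be a trivial cofibration of the Joyal model structure.*

1. *For each coCartesian fibration $X\to K$, there are a coCartesian fibration $Y\to L$ and an equivalence $X\to Y_K$.*
2. *For each coCartesian fibration $Y\to L$, the inclusion $Y_K\to Y$ is marked left anodyne.*

*Proof.* These are the unit and counit statements for the Quillen equivalence of [HTT, Proposition 3.3.1.1]. See the proofs of [CN, Corollary 2.5 and Proposition 2.7]. ∎

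**Theorem 1.4.** *Let $K\subset L$, let $Y\to L$ be a coCartesian fibration, and let $w\colon X\to Y_K$ be an equivalence of coCartesian fibrations over $K$. There are a coCartesian fibration $\bar X\to L$ with $\bar X_K=X$ and an equivalence $\bar X\to Y$ extending $w$.*

*Proof.* See [CN, Theorem 2.4]. ∎

**1.5.** Let $J$ be the nerve of the contractible groupoid on $\{0,1\}$, and let $X\to A$ be a coCartesian fibration. Maps $J\times Z\to X$ which are constant over $A$ and on a subobject $Z'\subset Z$ define the equivalence relation of *homotopy over $A$ relative to $Z'$*. Such homotopies have the homotopy extension property.

If $Z$ is marked and one end of a homotopy is a marked map, then the whole homotopy is a marked map. Indeed, coCartesian edges are stable under composition and cancellation with isomorphisms in the fibres.

For a $k$-simplex $x$ of $X$, we write $[x]$ for its homotopy class over $A$ relative to $\partial\Delta^k$. This set is unchanged by base change.

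## 2. Extension properties

**2.1.** From now on, $\Lambda$ denotes a set of infinite cardinals less than $\kappa$ which is *unbounded*: each cardinal less than $\kappa$ is at most some member of $\Lambda$. For example, if $\kappa=\lambda^+$ we may take $\Lambda=\{\lambda\}$. In this section we refine Theorem 1.4 so as to control the number of simplices.

**Definition 2.2.** Let $X\to A$ be a coCartesian fibration. The *weight* of a simplex $\sigma\colon\Delta^k\to A$ is $\|\sigma\|=\max_i|X_{\sigma(i)}|$. The fibration is *$\Lambda$-saturated* if:

- (a) each nonempty fibre has its cardinality in $\Lambda$;
- (b) $|\sigma^*X|=\|\sigma\|$ for each simplex $\sigma$ of $A$;
- (c) $|[x]|=\|\sigma\|$ for each simplex $x$ of $X$ over $\sigma$.

Such a fibration is $\kappa$-small. The conditions are stable under base change and can be checked over each simplex of $A$.

**Lemma 2.3.** *For $n\ge0$ and $\lambda$ infinite, there is a trivial fibration $\Sigma\to\Delta^n$, with $|\Sigma|=\lambda$, which is an isomorphism over $\partial\Delta^n$ and has the following property. For each surjection $\sigma\colon\Delta^k\to\Delta^n$, every lift of $\sigma|_{\partial\Delta^k}$ has $\lambda$ extensions to a lift of $\sigma$.*

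*Proof.* Start with $\partial\Delta^n$. At stage $k=0,1,\dots$, attach $\lambda$ new $k$-simplices for each surjection $\sigma\colon\Delta^k\to\Delta^n$ and each lift of $\sigma|_{\partial\Delta^k}$. Nothing is added over $\partial\Delta^n$, where lifting problems have unique solutions. ∎

**Theorem 2.4.** *In Theorem 1.4, suppose that the fibres of $Y$ are essentially $\kappa$-small. If $X\to K$ is $\kappa$-small, respectively $\Lambda$-saturated, then $\bar X\to L$ can be chosen with the same property.*

*Proof.* All the conditions are local on the base. By attaching one simplex at a time, we may assume that $K\subset L$ is $\partial\Delta^n\subset\Delta^n$. We may also assume that $Y$ is nonempty.

We first find a $\kappa$-small solution $X'$. For $n=0$ this is the hypothesis on $Y$. For $n>0$, take any solution $X''$, and note that $|X|$ is infinite and less than $\kappa$. Let $X'\subset X''$ be a subobject of cardinality $|X|$ which contains $X$ and is closed under the following operations, relative to $\Delta^n$:

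- chosen fillers of inner horns;
- chosen coCartesian lifts of edges;
- chosen fillers of horns $\Lambda^k_0$, $k\ge2$, whose first edge is coCartesian in $X''$.

Such a subobject exists because these are countably many finitary operations. Then $X'\to\Delta^n$ is a coCartesian fibration, and its inclusion into $X''$ preserves coCartesian edges. This inclusion is the identity on fibres, so it is an equivalence.

In the saturated case, choose $\lambda\in\Lambda$ with $\lambda\ge|X'|$ if $n=0$. If $n>0$, put $\lambda=|X|$, which by (b) is the largest cardinality of a fibre. Set $\bar X=X'\times_{\Delta^n}\Sigma$, with $\Sigma$ as in Lemma 2.3. The projection $\bar X\to X'$ is a trivial fibration and an isomorphism over $\partial\Delta^n$, and $|\bar X|=\lambda$.

A simplex $(x,z)$ over a surjection shares its boundary with $\lambda$ simplices of the form $(x,z')$. They are all homotopic relative to the boundary, since they have the same image under the trivial fibration $\bar X\to X'$. This proves (c) over surjections, and (a) and (b) follow. The remaining simplices lie over $\partial\Delta^n$, where the conditions were assumed. ∎

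## 3. The universal saturated coCartesian fibration

**3.1.** A *numbering* of a map $X\to A$ is a choice, for each simplex $\sigma$ of $A$, of a bijection from the set of simplices over $\sigma$ to its cardinal. No compatibility is required, so numberings extend from any subobject of $A$.

Up to isomorphism preserving the numberings, a numbered map is the same as a presheaf on the category of simplices of $A$ with values in the category of cardinals and all functions. Such presheaves pull back strictly functorially.

**Definition 3.2.** The $n$-simplices of $\mathcal Q_\kappa$ are the numbered $\kappa$-small coCartesian fibrations over $\Delta^n$, regarded as presheaves in this way. The subobject $\mathcal Q^\Lambda\subset\mathcal Q_\kappa$ consists of the $\Lambda$-saturated ones. We write $E$ for the total space of the tautological fibration over either of them.

**3.3.** A map $A\to\mathcal Q_\kappa$ is thus a numbered $\kappa$-small coCartesian fibration over $A$, and likewise for $\mathcal Q^\Lambda$. Theorem 2.4 gives the following property of both $B=\mathcal Q_\kappa$ and $B=\mathcal Q^\Lambda$.

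> **(E)** Let $K\subset L$, and let $Y\to L$ be a coCartesian fibration with essentially $\kappa$-small fibres. Every pair consisting of a map $F\colon K\to B$ and an equivalence $F^*E\to Y_K$ extends to $L$.

In particular, $\mathcal Q^\Lambda$ classifies every such $Y$ up to equivalence.

**Theorem 3.4.** *The simplicial sets $\mathcal Q_\kappa$ and $\mathcal Q^\Lambda$ are $\infty$-categories, and $\mathcal Q^\Lambda$ is a strong deformation retract of $\mathcal Q_\kappa$.*

*Proof.* Let $F\colon\Lambda^n_k\to B$ be an inner horn. Theorem 1.3 gives a coCartesian fibration $Y\to\Delta^n$ and an equivalence $F^*E\to Y_{\Lambda^n_k}$. The horn contains every vertex, so (E) applies and extends $F$.

Next apply (E) for $\mathcal Q^\Lambda$ to the inclusion $\mathcal Q^\Lambda\subset\mathcal Q_\kappa$, with $Y=E$. We obtain a retraction $r$ and an equivalence $w\colon r^*E\to E$ which is the identity over $\mathcal Q^\Lambda$. Finally, apply (E) for $\mathcal Q_\kappa$ to
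$$\{0,1\}\times\mathcal Q_\kappa\ \cup\ J\times\mathcal Q^\Lambda\ \subset\ J\times\mathcal Q_\kappa,$$
with $Y=J\times E$. Use $(r,w)$ at $0$ and the identity elsewhere. The extension is a homotopy from $r$ to the identity, relative to $\mathcal Q^\Lambda$. ∎

## 4. Coherent transport

**4.1.** Let $p\colon E\to B$ be any coCartesian fibration. For a simplicial set $A$, let $\mathcal C(A)$ be the simplicial category whose objects are the maps $F\colon A\to B$ and whose mapping complexes are $\operatorname{Map}_A(F^*E,G^*E)$. Maps of fibrations glue over colimits of the base. Hence there are simplicial objects $S$ and $H$ in simplicial sets with
$$\operatorname{Hom}(A,S_n)=\operatorname{Fun}(A,B)_n,\qquad \operatorname{Hom}(A,H_n)=(\mathfrak N\,\mathcal C(A))_n.$$
We have $S_n=\operatorname{Fun}(\Delta^n,B)$ and $H_0=B$, while $H_1$ is the morphism classifier $\underline{\operatorname{Hom}}(E^0,E^1)$ of [CN, §4].

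**Definition 4.2.** The fibration $p$ is *strictly directed univalent* if there is an isomorphism $S_1\cong H_1$ over $B\times B$. It *straightens strictly* if there is an isomorphism $S\cong H$ which is the identity in degree zero. Equivalently, there are isomorphisms $\operatorname{Fun}(A,B)\cong\mathfrak N\,\mathcal C(A)$, natural in $A$, which are the identity on objects.

**4.3.** Let $P_i$ be the poset of subsets of $[n]$ with minimum $i$, ordered by inclusion. Let $P_{ij}\subset P_i$ consist of those with maximum $j$. An $n$-simplex of $\mathfrak N\,\mathcal C(A)$ consists of objects $X_0,\dots,X_n$ and marked maps $P_{ij}\times X_i\to X_j$ over $A$, compatible with units and with unions of subsets.

For $n\ge1$, the poset $P_{0n}$ is the cube $\square^{n-1}=(\Delta^1)^{n-1}$. Filling the boundary of an $n$-simplex amounts to extending a marked map from $\partial\square^{n-1}\times X_0$ to $\square^{n-1}\times X_0$, with values in $X_n$. We call this extension the *top component*.

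**Definition 4.4.** Let $W\to\Delta^n\times A$ be a coCartesian fibration, and let $W_i$ be its restriction to $\{i\}\times A$. A *cleavage* of $W$ is a family of marked maps
$$c_i\colon P_i\times W_i\to W,$$
lying over $\max\colon P_i\to\Delta^n$ and over $A$, such that $c_i(\{i\},x)=x$ and
$$c_i(U\cup U',x)=c_j\bigl(U',c_i(U,x)\bigr)\tag{3}$$
for simplices $U$ of $P_{ij}$, $U'$ of $P_j$ and $x$ of $W_i$ of the same dimension.

**4.5.** Cleavages pull back in $A$. They also pull back along $\alpha\colon[n']\to[n]$, by the formula
$$c'_i(U,x)=(\max U,\,c_{\alpha(i)}(\alpha U,x)).$$
Restricting each $c_i$ to the posets $P_{ij}$ gives a coherent diagram as in 4.3. We thus obtain a simplicial object $T$ and maps
$$S\xleftarrow{\ u\ }T\xrightarrow{\ v\ }H,$$
where a map $A\to T_n$ is a map $F\colon\Delta^n\times A\to B$ with a cleavage of $F^*E$. Both $u$ and $v$ are the identity of $B$ in degree zero.

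The comparison maps of [CN, §5] are precisely the composites of $v_1$ with sections of $u_1$. We use the Reedy model structure relative to the Joyal model structure, and write $M_n$ for matching objects.

**4.6.** Let $n\ge1$, and suppose that compatible cleavages are given over the faces $d_k\Delta^n\times A$. We describe their extensions to $\Delta^n\times A$.

The maps $c_i$ with $i\ge1$ are given by the face $d_0$. Identify $P_0$ with $\square^n$, the $k$-th coordinate recording whether $k\in U$. On the facet $\{k\notin U\}$, for $1\le k\le n$, the map $c_0$ is prescribed by the face $d_k$. On the facet $\{k\in U\}$, for $1\le k<n$, it is prescribed by (3) with $j=k$, the inner $c_0$ being that of the face $d_n$.

These prescriptions agree. On $\{k,l\notin U\}$ this is the compatibility of the faces. On $\{k\in U,\ l\notin U\}$ it is (3) for the face $d_l$. On $\{k,l\in U\}$ it follows from (3) for the faces $d_0$ and $d_n$. The instances $(i,j)=(0,0)$ and $(0,n)$ of (3) are automatic.

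An extension of the cleavages is therefore exactly a marked extension of $c_0$, over $\Delta^n\times A$, along
$$\bigl(\partial\square^{n-1}\times\Delta^1\ \cup\ \square^{n-1}\times\{0\}\bigr)\times W_0\ \subset\ \square^n\times W_0.$$
Its restriction to the remaining facet $\{n\in U\}$ is the top component of the associated coherent diagram.

**Proposition 4.7.** *The map $u$ is a Reedy trivial fibration. For $n\ge1$, the map*
$$T_n\to M_nT\times_{M_nS\times M_nH}(S_n\times H_n)$$
*is a Joyal fibration.*

*Proof.* Consider a lifting problem for the $n$-th relative matching map of $u$ against a monomorphism $K\subset L$, with $n\ge1$. By 4.6, we must extend $c_0$ along the pushout-product of $\{0\}\to\Delta^1$, $\partial\square^{n-1}\to\square^{n-1}$ and $(W_0)_K\to W_0$. This map is marked left anodyne, so the extension exists.

For the second assertion, $K\subset L$ is a Joyal trivial cofibration and the top component is prescribed as well. It agrees with the other facets because it belongs to a coherent diagram with the given faces. We must now extend $c_0$ along the pushout-product of $\partial\square^n\to\square^n$ and $(W_0)_K\to W_0$. This map is marked left anodyne by Theorem 1.3. ∎

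**Proposition 4.8.** *If $B$ is $\mathcal Q_\kappa$ or $\mathcal Q^\Lambda$, then $v_1\colon T_1\to H_1$ is a trivial fibration.*

*Proof.* A lifting problem against $K\subset L$ consists of:

- numbered fibrations $X,Y$ over $L$ and a marked map $f\colon X\to Y$;
- a numbered fibration $W'\to\Delta^1\times K$ with ends $X_K$ and $Y_K$;
- a marked map $c\colon\Delta^1\times X_K\to W'$ over $\Delta^1\times K$, with $c(0,x)=x$ and $c(1,x)=f(x)$.

We must extend $W'$ and $c$ to $L$.

Let $R\to\Delta^1\times L$ be the relative nerve of $f$. A simplex over $(\alpha,\sigma)\colon\Delta^k\to\Delta^1\times L$ is a pair $(x,y)$ of maps $x\colon\alpha^{-1}(0)\to X$ and $y\colon\Delta^k\to Y$ over $\sigma$, with $fx=y|_{\alpha^{-1}(0)}$. The ends of $R$ are $X$ and $Y$.

A horn $\Lambda^k_i\to R$ with $i<k$ is a lifting problem in $X$ if $\alpha$ is constant at $0$. Otherwise the horn contains $\alpha^{-1}(0)$, and it is a lifting problem in $Y$. It follows that $R$ is a coCartesian fibration, and that an edge $(x,y)$ is coCartesian whenever $y$ is, and $x$ is as well when $\alpha=0$. The formula $c^R(\alpha,x)=(x|_{\alpha^{-1}(0)},fx)$ defines a cleavage of $R$ inducing $f$.

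By marked left anodyne lifting, choose a marked map $h\colon\Delta^1\times W'\to W'$ over $(t,s,a)\mapsto(\max(t,s),a)$ such that $h(0,-)$ is the identity, $h$ equals $c$ on $\Delta^1\times X_K$, and $h$ is constant on $Y_K$. Then
$$w(z)=\bigl(z|_{\alpha^{-1}(0)},\,h(1,z)\bigr),$$
where $\alpha$ is the image of $z$ in $\Delta^1$, defines a marked map $w\colon W'\to R_K$. It is the identity on both ends, hence an equivalence.

The maps $h(t,c(s,x))$ and $c(\max(t,s),x)$ agree where $t=0$, $s=0$ or $s=1$. They solve the same marked left anodyne lifting problem, so they are homotopic over the base relative to these three sides. Setting $t=1$ shows that $wc$ and $c^R_K$ are homotopic relative to $\partial\Delta^1\times X_K$.

Apply (E) to $\Delta^1\times K\cup\partial\Delta^1\times L\subset\Delta^1\times L$. This extends $W'$ to a numbered fibration $W$ with ends $X,Y$, and extends $w$ to an equivalence $W\to R$ which is the identity on the ends.

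For $Z=W$ or $R$, let $\mathcal K(Z)$ be the fibre of
$$\operatorname{Map}_{\Delta^1\times L}(\Delta^1\times X,Z)\to\operatorname{Map}_{\Delta^1\times L}(\partial\Delta^1\times X,Z)$$
over $(\mathrm{id},f)$. Define $\mathcal K(Z_K)$ in the same way over $K$. The restrictions $\mathcal K(Z)\to\mathcal K(Z_K)$ are Kan fibrations, and $w$ gives homotopy equivalences between their sources and between their targets. The component of $wc$ contains the restriction of $c^R$. Hence the component of $c$ meets the image of $\mathcal K(W)$, and so $c$ itself extends. ∎

**Theorem 4.9.** *If $B$ is $\mathcal Q_\kappa$ or $\mathcal Q^\Lambda$, then $u$ and $v$ are Reedy trivial fibrations.*

*Proof.* Only $v$ remains to be treated. Since $B$ is an $\infty$-category, $S_n\to M_nS$ is a Joyal fibration. Together with Proposition 4.7, this shows that $v$ is a Reedy fibration. It suffices to prove that each $v_n$ is a Joyal equivalence.

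For a monomorphism $K\subset L$, the functor $\mathcal C(L)\to\mathcal C(K)$ is a Kan fibration on mapping complexes. Its coherent nerve is therefore an inner fibration. The inclusion of the spine of $\Delta^n$ is inner anodyne, so the Segal map $H_n\to H_1\times_B\dots\times_BH_1$ is a trivial fibration. The Segal maps of $S$ are trivial fibrations too. Hence so are those of $T$, because $u$ is a Reedy trivial fibration.

By Proposition 4.8, the map $T_1\times_B\dots\times_BT_1\to H_1\times_B\dots\times_BH_1$ is a trivial fibration. We conclude by two-out-of-three. ∎

**Remark 4.10.** This recovers directed univalence for $\mathcal Q_\kappa$, and an equivalence $\operatorname{Fun}(A,\mathcal Q_\kappa)\simeq\mathfrak N\,\mathcal C(A)$ for every $A$. In particular, the inclusions $\mathcal Q_\kappa\subset\mathcal Q_{\kappa'}$ are fully faithful.

## 5. Strict directed univalence

**5.1.** In this section $B=\mathcal Q^\Lambda$. We look for a subobject of $T$ on which $u$ and $v$ are both bijective.

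Let $Z$ be $S$, $T$ or $H$. A *cell* of bidegree $(n,m)$ is an $m$-simplex of $Z_n$. Its *boundary* is the compatible family of its faces in both directions. The cells with boundary $b$ are the vertices of the fibre $Z(b)$ of
$$\operatorname{Fun}(\Delta^m,Z_n)\to\operatorname{Fun}(\partial\Delta^m,Z_n)\times_{\operatorname{Fun}(\partial\Delta^m,M_nZ)}\operatorname{Fun}(\Delta^m,M_nZ).$$
For a boundary $b$ in $T$, Theorem 4.9 gives trivial fibrations
$$S(ub)\leftarrow T(b)\to H(vb).$$
The first of these simplicial sets is an $\infty$-category, hence all three are. For $n\ge1$, the map $T(b)\to S(ub)\times H(vb)$ is an isofibration by Proposition 4.7. We write $[z]$ for the isomorphism class of a cell $z$ in $Z(b)$.

**Lemma 5.2.** *Two degenerate cells of a bisimplicial set with the same boundary are equal.*

*Proof.* Write $x=sdx$ and $y=s'd'y$, where $s,s'$ are degeneracy operators and $d,d'$ are the face operators with the same indices. If $s=s'$, the assertion is clear. Otherwise we may assume that they act in different directions, or that $s=s_i$ and $s'=s_j$ with $i<j$. In both cases the simplicial identities show that $x=sdy=sds'd'y$ lies in the image of $s'$. Thus $x=s'd'x=s'd'y=y$. ∎

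**Proposition 5.3.** *Let $1\le N\le\infty$. Suppose that $|[ut]|=|[vt]|$ for every cell $t$ of $T$ of bidegree $(n,m)$ with $1\le n\le N$. Then there are subobjects $\Gamma_n\subset T_n$ for $n\le N$, stable under the simplicial operators, on which both $u$ and $v$ are isomorphisms.*

*Proof.* Put $\Gamma_0=T_0$. We construct the sets $\Gamma_{n,m}$ by induction on $n+m$, so that they contain the degeneracies of the earlier sets and have their faces in the earlier sets.

Let $n\ge1$. By induction, $u$ and $v$ identify the boundaries of bidegree $(n,m)$ in $\Gamma$ with all boundaries of this bidegree in $S$ and in $H$. Fix such a boundary $b$.

The isomorphism classes in $T(b)$, $S(ub)$ and $H(vb)$ correspond bijectively. For each class $[t]$, choose a bijection $[ut]\to[vt]$. Every pair in its graph lifts to $T(b)$, by the isofibration of 5.1. Choose one lift of each pair, and put these lifts in $\Gamma_{n,m}$.

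By Lemma 5.2, $T(b)$ has at most one degenerate vertex $t_0$. If it has one, choose the bijection so that $ut_0\mapsto vt_0$, and take $t_0$ as the lift of this pair. A degeneracy of an earlier cell of $\Gamma$ has its boundary in $\Gamma$, so it is included in this way. The resulting set $\Gamma_{n,m}$ maps bijectively to $S_{n,m}$ and to $H_{n,m}$. ∎

**Proposition 5.4.** *Let $t$ be a cell of $T$ of bidegree $(n,m)$, $n\ge1$, with underlying fibration $W\to\Delta^n\times\Delta^m$. Put $\lambda_i=|W_i|$ and $\lambda=\max_i\lambda_i$. If the fibre over $(0,0)$ is empty, then $[ut]$ and $[vt]$ are singletons. Otherwise*
$$|[ut]|=2^\lambda,\qquad |[vt]|=\lambda_n^{\lambda_0}.$$

*Proof.* Put $\partial=\partial\Delta^n\times\Delta^m\cup\Delta^n\times\partial\Delta^m$. The set $[ut]$ is the homotopy class, relative to $\partial$, of the classifying map of $W$. By 4.3 and 1.5, the set $[vt]$ is the homotopy class of the top component
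$$g\colon\square^{n-1}\times W_0\to W_n$$
over $\Delta^m$, relative to $Z'=\partial\square^{n-1}\times W_0\cup\square^{n-1}\times(W_0)_{\partial\Delta^m}$.

Suppose that the fibre over $(0,0)$ is empty. Every simplex outside $\partial$ starts at $(0,0)$. A presheaf agreeing with $W$ on $\partial$ therefore has value $0$ on all other simplices, and is unique. Also, $W_0$ lies over $\partial\Delta^m$, so $Z'$ is the whole domain of $g$.

Now suppose that this fibre is nonempty. Then every simplex $\sigma$ of the base lifts to $W$. By saturation, it has exactly $\|\sigma\|$ lifts.

The subobject $\partial$ contains every vertex. Thus a member of $[ut]$ is a presheaf on a countable category whose values are cardinals at most $\lambda$. There are at most $2^\lambda$ of these.

For the converse inequality, choose a nondegenerate $(n+m)$-simplex $\tau$ through a vertex of weight $\lambda$. It does not lie in $\partial$. Change the numbering over $\tau$ alone by a permutation of $\lambda$. Different permutations give different presheaves, because the structure map from the set over $\tau$ to the set over $s_0\tau$ is injective. Each of them lies in $[ut]$: number $J\times W$ by the new numbering over $\{1\}\times\Delta^n\times\Delta^m$, and by the old one elsewhere. Hence $|[ut]|=2^\lambda$.

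There are at most $\lambda_n^{\lambda_0}$ maps $\square^{n-1}\times W_0\to W_n$. For the converse inequality, fix a nondegenerate simplex $\rho$ of $\square^{n-1}\times\Delta^m$ of the top dimension $d=n-1+m$. Each of the $\lambda_0$ sections $x\colon\Delta^m\to W_0$ gives a $d$-simplex $z_x=(\mathrm{id}\times x)\rho$. These simplices are distinct, nondegenerate and outside $Z'$.

The simplex $g(z_x)$ lies over a surjection onto $\Delta^m$, so its class has $\lambda_n$ elements. Choose an element of this class for each $x$, with a homotopy to it relative to the boundary. These homotopies combine with the constant homotopy on $Z'$ and on the $(d-1)$-skeleton. The result extends to $\square^{n-1}\times W_0$ by the homotopy extension property. Different choices yield different members of $[vt]$, so $|[vt]|=\lambda_n^{\lambda_0}$. ∎

**Theorem 5.5 (strict directed univalence).** *Suppose that $\kappa$ satisfies* (I), *with witness $\theta$, and put*
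$$\Lambda=\{\lambda:\ \theta\le\lambda<\kappa,\ \lambda^\theta=2^\lambda\}.$$
*For a suitable choice of coCartesian transport, the comparison map*
$$\operatorname{Fun}(\Delta^1,\mathcal Q^\Lambda)\to\underline{\operatorname{Hom}}(E^0,E^1)$$
*is an isomorphism of simplicial sets over $\mathcal Q^\Lambda\times\mathcal Q^\Lambda$. It takes constant arrows to identity maps.*

*Proof.* Let $\lambda_0,\lambda_1\in\Lambda$. If $\lambda_1\le\lambda_0$, then $\lambda_1^{\lambda_0}=2^{\lambda_0}$. If $\lambda_0\le\lambda_1$, then
$$2^{\lambda_1}=\lambda_1^\theta\le\lambda_1^{\lambda_0}\le2^{\lambda_1}.$$
In both cases $\lambda_1^{\lambda_0}=2^{\max(\lambda_0,\lambda_1)}$. By Proposition 5.4, we may apply Proposition 5.3 with $N=1$. The inverse of $u|_{\Gamma_1}$ is a section of $u_1$ whose composite with $v_1$ is the required isomorphism. ∎

## 6. Straightening/unstraightening as an isomorphism

**Theorem 6.1.** *Suppose that $2^\lambda$ is independent of $\lambda\in\Lambda$. For instance, let $\Lambda=\{\lambda\}$ and $\kappa=\lambda^+$ for any infinite cardinal $\lambda$. Then there are isomorphisms of simplicial sets*
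$$\operatorname{Fun}(A,\mathcal Q^\Lambda)\cong\mathfrak N\,\mathcal C(A),$$
*natural in the simplicial set $A$. They take each functor to the fibration it classifies, and are induced on higher simplices by cleavages.*

*Proof.* In the nonempty case of Proposition 5.4, we have
$$2^{\lambda_0}\le\lambda_n^{\lambda_0}\le2^\lambda=2^{\lambda_0}.$$
Proposition 5.3 therefore applies with $N=\infty$, and gives $S\cong\Gamma\cong H$. ∎

**Corollary 6.2.** *Every directed univalent coCartesian fibration $X\to B$ of $\infty$-categories is equivalent to one which straightens strictly.*

*Proof.* Choose $\lambda$ so that the fibration is $\lambda^+$-small. Its classifying functor $B\to\mathcal Q_{\lambda^+}$ is fully faithful, by [CN, Theorem 7.10] and Remark 4.10. Composing with the retraction of Theorem 3.4 gives an equivalence $F$ from $B$ to a full subcategory $B'\subset\mathcal Q^{\{\lambda\}}$, and an equivalence $F^*E\to X$.

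The isomorphisms of Theorem 6.1 are natural in $A$ and are the identity on objects. They therefore restrict to every full subcategory, in particular to $B'$. ∎

**Corollary 6.3.** *Under the hypothesis of Theorem 6.1, let $\mathcal C(A)_0$ be the ordinary category underlying $\mathcal C(A)$. There is a functor*
$$\gamma_A\colon\mathcal C(A)_0\to\operatorname{Fun}(A,\mathcal Q^\Lambda),$$
*strictly natural in $A$ and bijective on vertices and on edges, which is the $\infty$-categorical localization at the equivalences.*

*Proof.* Compose $\mathcal C(A)_0\to\mathfrak N\,\mathcal C(A)$ with the isomorphism of Theorem 6.1. Only the last assertion needs proof.

We use the dual of [HA, Proposition 1.3.4.7]. For a category enriched in Kan complexes which has cotensors with $\Delta^1$, it identifies the coherent nerve with the localization of the underlying category at the homotopy equivalences. So it suffices to check that the cotensor $Y'$ of a saturated fibration $Y\to A$ with $(\Delta^1)^\sharp$ is saturated.

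Evaluation at $0$ is a trivial fibration $Y'\to Y$, so each class in $Y'$ surjects onto a class in $Y$. A simplex of $\sigma^*Y'$ is determined by finitely many simplices of $\sigma^*Y$, so $|\sigma^*Y'|=|\sigma^*Y|$. Conditions (a)–(c) follow. ∎

## 7. The range of cardinals

We now show that the restrictions in Theorems 5.5 and 6.1 are necessary. The isomorphisms of Definition 4.2 are not assumed to come from transport.

**Proposition 7.1.** *If $p\colon E\to B$ is strictly directed univalent, there is a countable coCartesian fibration which is not isomorphic to any pullback of $p$. In particular, the tautological fibration over $\mathcal Q_\kappa$ is never strictly directed univalent.*

*Proof.* Take $\Sigma\to\Delta^1$ from Lemma 2.3 with $\lambda=\aleph_0$, and identify its two ends. We obtain a trivial fibration over $\Delta^1/\partial\Delta^1$.

A classifying map would send the vertex to some $b\in B$ with $E_b\cong\Delta^0$. There is only one map $E_b\to E_b$, so the only edge $b\to b$ is the degenerate one. This would force $\Sigma\cong\Delta^1$, a contradiction. ∎

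For a nonzero $\mathbb F_2$-vector space $V$, write $K(V)=\prod_{k\ge1}K(V,k)$. It has a model of cardinality $|V|+\aleph_0$.

**Lemma 7.2.** *Let $X\to\Delta^1$ and $Y\to\Delta^1$ be left fibrations with $X_0$ contractible, $X_1$ connected and $Y_1\simeq K(V)$. Let $g\colon X\to Y$ be a map over $\Delta^1$. Let $\mu$ be the number of maps over $\Delta^1$ which agree with $g$ on $\partial X=X_0\sqcup X_1$. Then*
$$2^{|X_1|}\le(2\mu)^{\aleph_0}.$$

*Proof.* We use normalized cochains with coefficients in $\mathbb F_2$. Transport deforms $X$ onto $X_1$ and $Y$ onto $Y_1$. Fix $k\ge1$. A nonzero linear form on $V$ then gives a $k$-cocycle $\varphi$ on $Y$ with the following property: at every vertex $y$ of $Y_1$, some $k$-simplex with constant boundary $y$ has $\varphi$-value $1$.

*Step 1. For each $k$-simplex $\tau$ of $Y$ with last vertex $y\in Y_1$, there is a simplex with the same boundary and the other value of $\varphi$.*

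This holds for the constant simplex at $y$. The operation $\tau\mapsto d_0s_k\tau=s_{k-1}d_0\tau$ reaches that simplex in $k$ steps. It thus suffices to deduce the assertion for $\tau$ from the assertion for $d_0s_k\tau$.

In the boundary of $s_k\tau$, replace face $0$ by a simplex with the same boundary and the other value of $\varphi$. Remove face $k$, which is $\tau$, and fill the resulting inner horn. Since $\delta\varphi=0$, the new face $k$ has the required property.

*Step 2. For each $c\in C^{k-1}(X,\partial X)$, one of the $\mu$ maps $g'$ satisfies $g'^*\varphi=g^*\varphi+\delta c$.*

Let $\tilde c$ be the cochain on $\Delta^1\times X$ which is $c$ on $\{1\}\times X$ and zero elsewhere. We extend $g\circ\mathrm{pr}$ from $\{0\}\times X\cup\Delta^1\times\partial X$ to a map $h\colon\Delta^1\times X\to Y$, over the projection $X\to\Delta^1$, such that
$$h^*\varphi=\mathrm{pr}^*g^*\varphi+\delta\tilde c.$$
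The usual filtration of the prisms reduces this to filling horns $\Lambda^n_i$, $i<n$, whose last vertex maps to $Y_1$. Fillers exist because $Y\to\Delta^1$ is a left fibration.

If $n<k$, there is no condition on $\varphi$. If $n>k$, the condition is automatic, since a $k$-cocycle on $\Delta^n$ is determined by its restriction to a horn. If $n=k$, we adjust the filler by Step 1. Now put $g'=h(1,-)$.

*Step 3. The estimate.*

By Step 2, there are at most $\mu$ coboundaries in $C^k(X,\partial X)$, for each $k\ge1$. The group $H^k(X,\partial X)\cong H^{k-1}(X_0)$ has at most two elements. Hence $|C^k(X,\partial X)|\le2\mu^2$. If $\mathcal I$ is the set of nondegenerate simplices outside $\partial X$, we obtain
$$2^{|\mathcal I|}=\prod_{k\ge1}|C^k(X,\partial X)|\le(2\mu)^{\aleph_0}.$$

Choose a vertex $x\in X_0$. Since $X_1$ is a connected Kan complex, there is an edge from $x$ to each of its vertices. Every simplex of $X_1$ therefore lifts along the left fibration $X_{x/}\to X$, and so is a face of a simplex outside $\partial X$. Thus $|X_1|\le|\mathcal I|+\aleph_0$, which proves the lemma. ∎

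**Theorem 7.3.** *Let $\kappa$ be an uncountable cardinal. Consider coCartesian fibrations $E\to B$ whose fibres are $\kappa$-small, and such that each $\kappa$-small $\infty$-category is equivalent to a fibre.*

1. *One of them is strictly directed univalent if and only if $\kappa$ satisfies* (I).
2. *One of them straightens strictly if and only if $\kappa$ satisfies* (II).

*In either case it can be chosen to be the tautological fibration over some $\mathcal Q^\Lambda$.*

*Proof.* Sufficiency follows from 3.3 and Theorems 5.5 and 6.1. For the latter, take $\Lambda=\{\lambda:\theta\le\lambda<\kappa\}$.

For necessity, suppose that $\Phi\colon S_1\cong H_1$ is an isomorphism over $B\times B$. A square $q\colon\Delta^1\times\Delta^1\to B$ is an edge of $S_1$. Hence the squares with the same boundary as $q$ correspond bijectively to the marked maps
$$q(0,-)^*E\to q(1,-)^*E\tag{4}$$
over $\Delta^1$ which restrict to $\Phi(q(-,0))$ and $\Phi(q(-,1))$ on the fibres. Their number is unchanged when $q$ is transposed.

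Fix $a\in B$ such that $P=E_a$ is a contractible Kan complex. Given an infinite vector space $V$ with $|V|<\kappa$, choose $b$ with $D=E_b\simeq K(V)$. Then $|V|\le|D|<\kappa$. Any map $P\to D$ corresponds under $\Phi$ to an edge $e\colon a\to b$. The fibration $X=e^*E$ has Kan complexes as fibres, so it is a left fibration and all its edges are marked.

For (1), put $\theta=|P|$ and take $|V|\ge\theta$. Let $\mu$ be the number of squares with the same boundary as $q(s,t)=e(t)$. By (4), these correspond to the maps $X\to X$ which agree on the fibres with a given one. Lemma 7.2 gives $2^{|D|}\le(2\mu)^{\aleph_0}$.

Applied to the transposed square, (4) identifies the same squares with certain maps $\Delta^1\times P\to\Delta^1\times D$ over $\Delta^1$. Thus $\mu\le|D|^\theta$, and consequently $|D|^\theta=2^{|D|}$. As $V$ was arbitrary, (I) holds.

For (2), let $\Phi$ come from an isomorphism $S\cong H$. Fix $d\in B$ with $D'=E_d\simeq K(\mathbb F_2)$, and put $\theta=\max(|P|,|D'|)$. A vertex of $D'$ defines a map $g\colon X\to\Delta^1\times D'$ over $\Delta^1$. It corresponds under $\Phi$ to a square $q$ with $q(0,0)=a$ and $q(1,1)=d$. Let $\mu$ be the number of squares with the same boundary as $q$. Again $2^{|D|}\le(2\mu)^{\aleph_0}$, by Lemma 7.2.

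On the other hand, $B\cong\mathfrak N\,\mathcal C(\Delta^0)$. In a coherent nerve, a square with given boundary is determined by its diagonal and its two triangles. Here these are a vertex and two edges of $\operatorname{Map}(P,D')$. Hence $\mu\le2^\theta$, and $2^{|V|}\le2^{|D|}\le2^\theta$. As $V$ was arbitrary, (II) holds. ∎

**Corollary 7.4.** *For fibrations as in Theorem 7.3:*

1. *If $\kappa$ is a successor, one of them straightens strictly.*
2. *If $\kappa$ is inaccessible, one of them is strictly directed univalent, but none straightens strictly.*
3. *If $\kappa=\aleph_\omega$, the existence of a strictly directed univalent one is independent of ZFC, provided ZFC is consistent. The same holds for strict straightening.*

*Proof.* We use standard cardinal arithmetic [Je, Chapters 5 and 15]. Condition (II) implies (I), and it holds for $\kappa=\theta^+$.

If $\kappa$ is inaccessible, then (II) fails. The strong limit cardinals of cofinality $\omega$ are unbounded below $\kappa$, and they satisfy $\lambda^{\aleph_0}=2^\lambda$. So (I) holds.

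For $\kappa=\aleph_\omega$, Hausdorff's formula gives $\aleph_n^\theta=\max(\aleph_n,2^\theta)$. Both conditions therefore say that the sequence $2^{\aleph_n}$ is eventually constant. This fails under the generalized continuum hypothesis. It holds after adding $\aleph_{\omega+1}$ Cohen reals to a model of that hypothesis. ∎

**Remark 7.5.** The obstruction at an inaccessible cardinal concerns the actual number of simplices in the fibres. By Corollary 6.2, the universal $\kappa$-small coCartesian fibration is, for every uncountable $\kappa$, equivalent to one which straightens strictly. The fibres of that model are essentially $\kappa$-small, and Theorem 7.3 says exactly when they can be taken $\kappa$-small.
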